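\documentclass[12pt]{amsart}
\usepackage[top=2.9cm, bottom=2.9cm, inner=3.1cm, outer=3.1cm]{geometry}
\usepackage{amssymb, amsmath, mathrsfs, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{assumptions}{The Assumptions}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Lock}{\operatorname{Lock}}
\newcommand{\lock}{\operatorname{lock}}
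\newcommand{\N}{\mathbb{N}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\Mmax}{\MMM_{\max}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Return words and periodic ground states]{Return words and periodic ground states for\\ expanding Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhiqiang~Li and Yiwei~Zhang showed that, for an expanding Thurston map, a generic H\"older continuous potential has a unique maximizing measure, which is periodic, has the locking property, and is the unique ground state. We give a short proof of this theorem, in both the big and the little H\"older spaces, together with its versions for Latt\`es maps and Misiurewicz--Thurston rational maps. Earlier proofs of theorems of this kind construct a periodic orbit all of whose points are well separated, using the entropy estimate of Bressaud and Quas. We show that it is enough to separate one point of the orbit from the others, and we obtain such an orbit by closing a single return word of a minimal set.
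\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sct_Introduction}

Expanding Thurston maps are branched coverings of the $2$-sphere that model the postcritically-finite rational maps without periodic critical points. Their theory was developed by M.~Bonk and D.~Meyer \cite{BM17} and by P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09}. Such a map has critical points, so it is not expansive. It does carry a natural class of metrics, the visual metrics, in which its expansion can be measured.

Let $f\colon X\to X$ be a continuous map on a compact metric space, and let $\MMM(X,f)$ be its set of invariant Borel probability measures. For a continuous function (a \emph{potential}) $\phi\colon X\to\mathbb{R}$, write
\begin{equation*}
Q(f,\phi)\coloneqq\max_{\mu\in\MMM(X,f)}\int\!\phi\dd\mu .
\end{equation*}
The measures attaining this maximum are the \emph{$\phi$-maximizing measures}, and they form the set $\Mmax(f,\phi)$. An \emph{equilibrium state} for $\phi$ is an invariant measure that maximizes $h_\mu(f)+\int\!\phi\dd\mu$, and a \emph{ground state} is a weak$^*$ accumulation point, as $t\to+\infty$, of equilibrium states for $t\phi$. See \cite{Je19} for a survey.

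Guocheng~Yuan and B.~R.~Hunt \cite{YH99} conjectured that, for a hyperbolic system, a generic regular potential is maximized on a periodic orbit. G.~Contreras \cite{Co16} proved this for expanding maps and Lipschitz potentials. He used I.~D.~Morris's theorem on generic zero entropy \cite{Mo08}, which rests on a closing lemma of X.~Bressaud and A.~Quas \cite{BQ07}. The simplest proof that we know of is that of Wen~Huang, Zeng~Lian, Xiao~Ma, Leiye~Xu, and Yiwei~Zhang \cite{HLMXZ19}, as presented by J.~Bochi \cite{Boc19}. It starts from the periodic orbit supplied by Bressaud and Quas and cuts it repeatedly until its points are well separated. Zhiqiang~Li and Yiwei~Zhang \cite{LZ25} carried this method over to expanding Thurston maps. Recent work in symbolic dynamics has the same foundation: \cite{HJXZ26} takes Contreras's theorem as an input, and the prevalence theorem of \cite{HKL26} uses both the Bressaud--Quas lemma and the cutting procedure.

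In this paper, we prove the theorem of Li and Zhang with neither of these two tools.

\subsection{Main Results}

For a metric $d$ on $X$, let $\Lip(X,d)$ be the Banach space of real-valued Lipschitz functions. The \emph{little Lipschitz space} $\lip(X,d)$ is the subspace of those $\phi$ for which $\abs{\phi(x)-\phi(y)}=o(d(x,y))$ uniformly as $d(x,y)\to0$. Replacing $d$ by $d^\alpha$, $\alpha\in(0,1]$, gives the big and little H\"older spaces.

Let $\sP(X)$ be the set of potentials having a maximizing measure supported on a periodic orbit. If $V$ is a normed space of potentials, then $\phi\in V$ has the \emph{locking property} in $V$ if there is a measure $\mu$, supported on a periodic orbit, such that $\Mmax(f,\psi)=\{\mu\}$ for every $\psi$ in a neighborhood of $\phi$ in $V$. The set of such $\phi$ is denoted by $\Lock(X,d)$ when $V=\Lip(X,d)$, and by $\lock(X,d)$ when $V=\lip(X,d)$.

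The four theorems below are Theorems~1.4, 1.5, 1.3, and~1.6 of \cite{LZ25}. The statements are due to Li and Zhang, and our contribution is the proof. In the first theorem, the map may be obstructed and may have periodic critical points.

\begin{theorem}[{\bf Expanding Thurston maps}]\label{t_Thurston}
Let $d$ be a visual metric for an expanding Thurston map $f\colon S^2\to S^2$. Then:
\begin{enumerate}
\smallskip
\item[(i)] $\Lock(S^2,d^\alpha)$ is open and dense in $\Lip(S^2,d^\alpha)$ for each $\alpha\in(0,1]$.
\smallskip
\item[(ii)] $\lock(S^2,d^\beta)$ is open and dense in $\lip(S^2,d^\beta)$ for each $\beta\in(0,1)$.
\end{enumerate}
\end{theorem}

We write $\sigma$ for the chordal metric on the Riemann sphere $\hC$.

\begin{theorem}[{\bf Latt\`es maps}]\label{t_Lattes}
Let $f\colon\hC\to\hC$ be a Latt\`es map. Then:
\begin{enumerate}
\smallskip
\item[(i)] $\Lock(\hC,\sigma^\alpha)$ is open and dense in $\Lip(\hC,\sigma^\alpha)$ for each $\alpha\in(0,1]$.
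\smallskip
\item[(ii)] $\lock(\hC,\sigma^\beta)$ is open and dense in $\lip(\hC,\sigma^\beta)$ for each $\beta\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\bf Misiurewicz--Thurston rational maps}]\label{t_Rational}
For each postcritically-finite rational map $f\colon\hC\to\hC$ without periodic critical points, there is $\gamma\in(0,1)$ such that $\lock(\hC,\sigma^\beta)$ is open and dense in $\lip(\hC,\sigma^\beta)$ whenever $\beta\in(0,\gamma)$.
\end{theorem}

\begin{theorem}[{\bf Ground states}]\label{t_ground}
If $\phi$ belongs to one of the open and dense sets in Theorems~\ref{t_Thurston}, \ref{t_Lattes}, and~\ref{t_Rational}, then the equilibrium state for $t\phi$ converges, as $t\to+\infty$, to the periodic $\phi$-maximizing measure. This measure is thus the only ground state.
\end{theorem}

The Ma\~n\'e lemma and the Liv\v{s}ic theorem of \cite{LZ25} are recovered on the way (Lemma~\ref{l_Mane} and Remark~\ref{r_Livsic}).

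\subsection{Strategy and plan of the paper}

The outline is the usual one (see \cite{YH99, CLT01, QS12, Co16}). By the Ma\~n\'e lemma, we may replace the potential by a Lipschitz function $\psi\leq0$ that vanishes on a minimal set $\cK$. If $\cK$ is infinite, we close an orbit segment of $\cK$ to a periodic orbit $\cO$, and perturb $\psi$ in favor of $\cO$. The idea of closing a return that is much closer than the other near-coincidences along the segment goes back to \cite{YH99}.

In \cite{HLMXZ19} and \cite[Lemma~8.1]{LZ25}, the distance between \emph{every} two points of $\cO$ must be large compared with the distances from the points of $\cO$ to $\cK$. Most of the work goes into finding such an orbit. We avoid this work by two observations.

First, one isolated point $p\in\cO$ suffices (Proposition~\ref{p_perturb}). We raise $\psi$ to $0$ on $\cO$ by a shallow bump at each point of $\cO$, and we subtract a small multiple of a function $b\geq0$ supported near $p$. Any other orbit that gains from a bump must follow $\cO$ until it comes near $p$. By then its distance from $\cO$ has been magnified, and it loses more than it gained. This is expressed by one pointwise inequality, \eqref{e_pointwise}, which we integrate.

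Second, the required orbit comes from a short argument about words (Lemma~\ref{l_return}). We code $\cK$ by a finite alphabet and take a word with the fewest possible extensions of length $M$ on each side. Two consecutive occurrences of this word can then be given the same $M$ letters on the left and the same $M$ letters on the right. We close the segment between them.

Thus no entropy estimate, bound on the period, or recursion is needed. Nor do we use invariant Jordan curves, flowers, or bouquets: the geometry of $f$ enters only through the lifting of two adjacent tiles. The method does use that a visual metric has the same expansion rate in its upper and lower bounds. It applies equally to the one-sided full shift, but we make no claim for non-conformal expanding maps.

Sections~\ref{sct_Notation} and~\ref{sct_Preliminaries} fix notation and state the background results. Section~\ref{sct_Metric} contains the metric estimates and an Anosov closing lemma. Section~\ref{sct_Mane} deduces the Ma\~n\'e lemma and the locking property. The periodic orbit is constructed in Section~\ref{sct_Closing}. In Section~\ref{sct_Lip} we perturb the potential and treat the big H\"older spaces, and in Section~\ref{sct_lip} we prove the remaining statements. No result of \cite{LZ25} is used.

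\section{Notation}\label{sct_Notation}

We write $\N\coloneqq\{1,2,\dots\}$, $\N_0\coloneqq\N\cup\{0\}$, and $S_n\phi\coloneqq\sum_{j=0}^{n-1}\phi\circ f^j$, with $S_0\phi=0$. The open ball of radius $r$ about $x$ is $B_d(x,r)$. The least Lipschitz constant of $\phi$ with respect to $d$ is $\abs{\phi}_d$, and the norm of $\Lip(X,d)$ and $\lip(X,d)$ is $\norm{\phi}_d\coloneqq\abs{\phi}_d+\sup\abs{\phi}$. The invariant probability measure on a periodic orbit $\cO$ is $\mu_\cO$.

A \emph{minimal set} of $f$ is a nonempty compact set $\cK$ with $f(\cK)\subseteq\cK$ in which every forward orbit is dense. Every nonempty compact forward-invariant set contains one, and a finite minimal set is a periodic orbit.

We write $A\lesssim B$ if $A\leq cB$ for a constant $c$. This constant may depend on the map and the metrics, and on the potential and the minimal set once these are fixed. It depends on nothing else, and in particular not on the parameters $M$ and $\epsilon$ used below.

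\section{Preliminaries}\label{sct_Preliminaries}

In this section, we state the definitions and background facts that we use.

\subsection{Thurston maps}

A \emph{Thurston map} is a branched covering map $f\colon S^2\to S^2$ of degree at least $2$ for which the set $\post f\coloneqq\bigcup_{n\in\N}f^n(\crit f)$ is finite, where $\crit f$ is the finite set of critical points. The map $f$ has finite fibers, and it is injective near each point outside $\crit f$. All points of $\crit f\cup\post f$ have finite orbits, so an infinite minimal set is disjoint from $\crit f\cup\post f$.

Let $\CC\supseteq\post f$ be a Jordan curve. For $n\in\N_0$, an \emph{$n$-tile} is the closure of a component of $S^2\setminus f^{-n}(\CC)$. We need one fact about tiles \cite[Proposition~5.16]{BM17}.

\begin{prop}\label{p_tiles}
The image under $f$ of an $(n+1)$-tile is an $n$-tile. The preimage of an $n$-tile $X$ is the union of the $(n+1)$-tiles whose image is $X$.
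\end{prop}

The map $f$ is \emph{expanding} if the largest diameter of an $n$-tile tends to $0$ as $n\to+\infty$. In that case, for $x\neq y$, let $m(x,y)$ be the largest $n\in\N_0$ for which there are intersecting $n$-tiles $X\ni x$ and $Y\ni y$, and put $m(x,x)\coloneqq+\infty$. A metric $d$ on $S^2$ is a \emph{visual metric} with \emph{expansion factor} $\Lambda>1$ if, for some choice of $\CC$,
\begin{equation}\label{e_visual}
d(x,y)\lesssim q(x,y)\lesssim d(x,y),\qquad\text{where } q(x,y)\coloneqq\Lambda^{-m(x,y)} .
\end{equation}
Visual metrics exist and induce the topology of $S^2$; see \cite[Chapter~8]{BM17}. By \eqref{e_visual}, if $d$ is a visual metric, then so is $d^\alpha$ for each $\alpha\in(0,1]$.

\subsection{Rational maps and Latt\`es maps}

A postcritically-finite rational map (always of degree at least $2$) without periodic critical points is an expanding Thurston map \cite[Proposition~2.3]{BM17}. Each of its visual metrics is quasisymmetrically equivalent to $\sigma$ \cite[Lemma~18.10]{BM17}, so the identity map between the two metrics is H\"older continuous in both directions \cite[Corollary~11.5]{He01}. Raising a visual metric to a small power, we obtain a visual metric $d$ and a number $\gamma\in(0,1)$ with
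\begin{equation}\label{e_biHolder}
\sigma\lesssim d\lesssim\sigma^\gamma .
\end{equation}

A \emph{Latt\`es map} is a rational expanding Thurston map with a parabolic orbifold. Its canonical orbifold metric $\omega$ is a visual metric \cite[Proposition~8.5]{BM17}. Moreover, $\sigma\lesssim\omega$, and $\omega$ is the path metric defined by the spherical length element times a density that is continuous outside $\post f$ \cite[Appendix~A.10]{BM17}. Hence each compact set $E\subseteq\hC\setminus\post f$ has a constant $C_E\geq1$ with
\begin{equation}\label{e_Lattes}
\omega(x,y)\leq C_E\,\sigma(x,y)\qquad\text{for all }x\in E,\ y\in\hC .
\end{equation}
Indeed, if $\sigma(x,y)$ is small, then the density is uniformly bounded on the spherical geodesic from $x$ to $y$. For the other pairs it suffices that $\omega$ is bounded.

\subsection{Little Lipschitz spaces}

We use the following approximation result \cite[Corollary~3.7]{BCD87}.

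\begin{prop}\label{p_lip}
For a compact metric space $(X,d)$ and $\beta\in(0,1)$, the inclusion $\Lip(X,d)\subseteq\lip(X,d^\beta)$ is continuous and has dense image.
\end{prop}

\section{Metric estimates and the Anosov closing lemma}\label{sct_Metric}

In this section, we extract from the tiles the two lemmas on which the rest of the proof is based.

\begin{assumptions}
In all the lemmas, propositions, and corollaries below, $f\colon S^2\to S^2$ is an expanding Thurston map, and $d$ is a visual metric for $f$ with expansion factor $\Lambda>1$.
\end{assumptions}

\begin{lemma}\label{l_metric}
There is a constant $C\geq1$ such that the following statements hold for all $x,y\in S^2$ and $n\in\N_0$:
\begin{enumerate}
\smallskip
\item[(i)] $d(f^n(x),f^n(y))\leq C\Lambda^n d(x,y)$.
\smallskip
\item[(ii)] Some $y'\in f^{-n}(y)$ satisfies $d(x,y')\leq C\Lambda^{-n}d(f^n(x),y)$.
\smallskip
\item[(iii)] Let $E\subseteq S^2$ be a finite set, or a compact set disjoint from $\crit f$. There is $\delta_E>0$, independent of $x$, $y$, and $n$, such that if $f^j(y)\in E$ and $d(f^j(x),f^j(y))\leq\delta_E$ for $0\leq j<n$, then
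\begin{equation*}
d(x,y)\leq C\Lambda^{-n}d(f^n(x),f^n(y)).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
By induction and \eqref{e_visual}, it suffices to prove the three conclusions for $n=1$, with $q$ in place of $d$ and with $C=1$.

(i) Intersecting $(m+1)$-tiles are mapped to intersecting $m$-tiles. Therefore $m(f(x),f(y))\geq m(x,y)-1$, the case $m(x,y)=0$ being trivial.

(ii) If $f(x)=y$, take $y'\coloneqq x$. Otherwise put $m\coloneqq m(f(x),y)$, and choose $m$-tiles $X\ni f(x)$ and $Y\ni y$ with a common point $z$. By Proposition~\ref{p_tiles}, we can choose in turn an $(m+1)$-tile $X'\ni x$ with $f(X')=X$, a point $z'\in X'$ with $f(z')=z$, an $(m+1)$-tile $Y'\ni z'$ with $f(Y')=Y$, and a point $y'\in Y'$ with $f(y')=y$. Then $m(x,y')\geq m+1$.

(iii) By (ii) and (i), there is $y'$ with $f(y')=f(y)$ and
\begin{equation*}
q(x,y')\leq\Lambda^{-1}q(f(x),f(y))\leq q(x,y).
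\end{equation*}
In particular, $d(y,y')\lesssim d(x,y)$. The distance from a point of $E$ to the other points of its fiber has a positive lower bound. This holds for finite $E$ because fibers are finite, and in the other case by local injectivity and compactness. So $y'=y$ if $\delta_E$ is small enough.
\end{proof}

The next proof is the iteration from S.~B.~Nadler's fixed point theorem for multivalued contractions \cite{Na69}, applied to $f^{-n}$. The orbit segment may have any length and may pass through critical points.

\begin{lemma}[Anosov closing lemma]\label{l_Anosov}
For all $x\in S^2$ and $n\in\N$, there is $z\in S^2$ with $f^n(z)=z$ and $d(x,z)\lesssim\Lambda^{-n}d(x,f^n(x))$.
\end{lemma}

\begin{proof}
Put $y_0\coloneqq f^n(x)$ and $y_1\coloneqq x$. Given $y_j$ with $f^n(y_j)=y_{j-1}$, the version of Lemma~\ref{l_metric}~(ii) for $q$ proved above yields $y_{j+1}\in f^{-n}(y_j)$ with $q(y_j,y_{j+1})\leq\Lambda^{-n}q(y_{j-1},y_j)$. Hence
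\begin{equation*}
\sum_{j\geq1}d(y_j,y_{j+1})\lesssim\sum_{j\geq1}\Lambda^{-jn}q(y_0,y_1)\lesssim\Lambda^{-n}d(x,f^n(x)).
\end{equation*}
So the points $y_j$ converge, and their limit $z$ has both properties.
\end{proof}

\section{The Ma\~n\'e lemma and the locking property}\label{sct_Mane}

In this section, we make two reductions. The first uses the standard formula for a sub-action (see for example, \cite{CLT01}).

\begin{lemma}[Ma\~n\'e lemma]\label{l_Mane}
For each $\phi\in\Lip(S^2,d)$, there is $u\in\Lip(S^2,d)$ with $\phi+u-u\circ f\leq Q(f,\phi)$.
\end{lemma}

\begin{proof}
We may assume that $Q(f,\phi)=0$, so that $S_n\phi(z)\leq0$ whenever $f^n(z)=z$. Summing Lemma~\ref{l_metric}~(i) gives
\begin{equation}\label{e_sums}
\abs{S_n\phi(y)-S_n\phi(y')}\lesssim\Lambda^n d(y,y')\qquad\text{for all }y,y'\in S^2,\ n\in\N_0.
\end{equation}
By \eqref{e_sums} and Lemma~\ref{l_Anosov}, the sums $S_n\phi(y)$ are bounded above uniformly in $n$ and $y$. Thus
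\begin{equation*}
u(x)\coloneqq\sup\{S_n\phi(y): n\in\N_0,\ f^n(y)=x\}
\end{equation*}
is finite, and clearly $u\circ f\geq u+\phi$. If $f^n(y)=x$ and $x'\in S^2$, then Lemma~\ref{l_metric}~(ii) and \eqref{e_sums} give $y'\in f^{-n}(x')$ with $\abs{S_n\phi(y)-S_n\phi(y')}\lesssim d(x,x')$. So $u$ is Lipschitz.
\end{proof}

\begin{rem}\label{r_Livsic}
The Liv\v{s}ic theorem follows. Suppose that $\phi\in\Lip(S^2,d)$ sums to zero over every periodic orbit. The proof above gives a Lipschitz function $u$ with $\phi+u-u\circ f\leq0$, and the left side must vanish at all periodic points. These are dense, by Lemma~\ref{l_Anosov} with $n\to+\infty$. Hence $\phi=u\circ f-u$.
\end{rem}

The second reduction is a variant of the locking arguments in \cite{YH99, BZ15}. Because periodic orbits are repelling, we can allow an arbitrary continuous penalty $b$, and so treat the big and little spaces together.

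\begin{lemma}\label{l_lock}
Let $\phi$ be a potential and $\cO$ a periodic orbit with $\mu_\cO\in\Mmax(f,\phi)$. Let $b\geq0$ be a continuous function with zero set $\cO$. Then $\Mmax(f,\phi-b+h)=\{\mu_\cO\}$ for all $h\in\Lip(S^2,d)$ with $\abs{h}_d$ sufficiently small.
\end{lemma}

\begin{proof}
Write $D\coloneqq d(\cdot,\cO)$, and fix a multiple $N$ of the period with $\Lambda^N\geq2C$. If $x$ is close enough to $z\in\cO$, then $z$ is the point of $\cO$ nearest to both $x$ and $f^N(x)$, and Lemma~\ref{l_metric}~(iii) with $E=\cO$ gives $2D(x)\leq D(f^N(x))$. Outside any neighborhood of $\cO$, the function $b$ has a positive lower bound. So there is $A>0$ with $2D\leq D\circ f^N+Ab$ on $S^2$. It follows that $\int\! D\dd\nu\leq A\int\! b\dd\nu$ for all $\nu\in\MMM(S^2,f)$.

The function $\frac1N S_Nh$ equals $\int\! h\dd\mu_\cO$ on $\cO$, and its Lipschitz constant is at most $C\Lambda^N\abs{h}_d$. Integrating it against $\nu$, we get
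\begin{equation*}
\int\! h\dd\nu-\int\! h\dd\mu_\cO\leq C\Lambda^N\abs{h}_d\int\! D\dd\nu\leq AC\Lambda^N\abs{h}_d\int\! b\dd\nu .
\end{equation*}
If $\nu\neq\mu_\cO$, then $\int\! b\dd\nu>0$. If also $AC\Lambda^N\abs{h}_d<1$, we conclude that $\int(\phi-b+h)\dd\nu<\int(\phi-b+h)\dd\mu_\cO$.
\end{proof}

\begin{cor}\label{c_lock}
Let $V$ be a normed space continuously included in $\Lip(S^2,d)$. Suppose that each periodic orbit is the zero set of a nonnegative function in $V$, and that $\sP(S^2)\cap V$ is dense in $V$. Then the potentials with the locking property in $V$ form an open and dense subset of $V$.
\end{cor}

\begin{proof}
Openness holds by definition. Let $\phi\in V$ with $\mu_\cO\in\Mmax(f,\phi)$, and let $b\in V$ be nonnegative with zero set $\cO$. By Lemma~\ref{l_lock}, $\phi-tb$ has the locking property in $V$ for each $t>0$, and it tends to $\phi$ as $t\to0$.
\end{proof}

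\begin{rem}
The expansion used in Lemma~\ref{l_lock} is needed for the little spaces, and \cite[Theorem~4.1]{LZ25}, which is stated for all continuous maps, does not hold in that generality. For the identity map of $[0,1]$, every potential lies in $\sP([0,1])$, but no little $\beta$-H\"older function $\phi$ has the locking property. Indeed, let $p$ be a maximum point of $\phi$ and let $\epsilon>0$. Choose $y$ with $s\coloneqq\abs{y-p}>0$ and $\phi(p)-\phi(y)<\epsilon s^\beta$. The Lipschitz function $h(x)\coloneqq\epsilon s^{\beta-1}\min\{\abs{x-p},s\}$ has $\beta$-H\"older norm at most $2\epsilon$, and $(\phi+h)(y)>(\phi+h)(p)$.
\end{rem}

\section{A closing lemma with one isolated point}\label{sct_Closing}

Throughout this section, $\cK$ is an infinite minimal set of $f$. It contains no periodic point and no critical point. Our goal is the following lemma.

\begin{lemma}\label{l_closing}
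For each sufficiently large $M\in\N$, there are a periodic orbit $\cO$, a point $p\in\cO$, and a number $r\in(0,\Lambda^{-M}]$ with the following properties:
\begin{enumerate}
\smallskip
\item[(i)] $\cO\cap B_d(p,r)=\{p\}$.
\smallskip
\item[(ii)] For each $z\in\cO$, there is an integer $k>M$ with
\begin{equation*}
f^k(z)=p\qquad\text{and}\qquad d(z,\cK)\lesssim\Lambda^{-k-M}r .
\end{equation*}
\end{enumerate}
\end{lemma}

\subsection{Minimal sets}

In order to code $\cK$, we need a version of a theorem of R.~Bowen \cite{Bow70} and R.~Ma\~n\'e \cite{Ma79}, and we adapt the classical argument. We use the boundary bumping theorem \cite[Theorem~5.4]{Na92}: if $U$ is a nonempty proper open subset of a continuum, then each component of $\overline U$ meets the boundary of $U$.

\begin{lemma}\label{l_disconnected}
The set $\cK$ is totally disconnected.
\end{lemma}

\begin{proof}
Fix $N$ with $\Lambda^N\geq4C$, put $F\coloneqq f^N$, and let $\cK_0\subseteq\cK$ be a minimal set of $F$. The sets $f^i(\cK_0)$, $0\leq i<N$, cover $\cK$. They are minimal sets of $F$, so any two are equal or disjoint. If the lemma fails, then one of them, say $\cK_1$, contains a continuum $\Gamma_0$ of positive diameter. Fix $a\in\cK_1$. By Lemma~\ref{l_metric}~(i) and~(iii), we can choose $s>0$ so small that $\diam_d\Gamma_0\geq4s$, and that $d(F(x),F(y))\geq4d(x,y)$ for all $x,y\in\cK$ with $d(x,y)\leq s$.

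Suppose that $\Gamma_j\subseteq\cK_1$ is a continuum of diameter at least $4s$. It contains a point $y$ with $d(y,a)\geq2s$. Let $\Gamma_j'$ be the component of $y$ in the closure of $\Gamma_j\cap B_d(y,s)$. Then $\Gamma'_j$ is disjoint from $B_d(a,s)$, and by boundary bumping it contains a point at distance exactly $s$ from $y$. So $\Gamma_{j+1}\coloneqq F(\Gamma_j')$ is again a continuum in $\cK_1$ of diameter at least $4s$.

Since $\Gamma'_{j+1}\subseteq F(\Gamma'_j)$ for all $j$, compactness gives a point in $\bigcap_{j\geq0}F^{-j}(\Gamma_j')$. Its $F$-orbit lies in $\cK_1$ and avoids $B_d(a,s)$, which contradicts the minimality of $\cK_1$.
\end{proof}

\subsection{Return words}

The next lemma is the core of the proof. Choosing a word with as few extensions as possible is a familiar way of finding synchronizing words for sofic shifts (cf.~\cite[Section~3.3]{LM95}). Here we count only extensions of a fixed length, which makes the choice possible in any subshift.

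\begin{lemma}\label{l_return}
For each $M\in\N$, there are $x\in\cK$, $n\in\N$, and $r\in(0,\Lambda^{-M}]$ such that
\begin{equation}\label{e_return}
d(x,f^n(x))\lesssim\Lambda^{-2M}r\qquad\text{and}\qquad d\bigl(f^M(x),f^{M+j}(x)\bigr)\geq2r\quad\text{for }0<j<n .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l_disconnected}, we can fix, independently of $M$, a finite partition of $\cK$ into relatively open and closed sets of diameter at most $\delta_\cK$. We call its elements \emph{letters}. The \emph{itinerary} of $x\in\cK$ is the sequence of letters containing $x,f(x),f^2(x),\dots$, and a \emph{word} is a finite initial segment of an itinerary. Positions are counted from $0$. Every block of consecutive letters of a word is a word. By minimality, every word occurs infinitely often in every itinerary.

Distinct letters are a positive distance apart. So by Lemma~\ref{l_metric}~(iii) and~(i), there is $c\in(0,1]$ such that for all $x,y\in\cK$ and $k\in\N$,
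\begin{align}
d(x,y)&\lesssim\Lambda^{-k} &&\text{if their itineraries have the same first $k$ letters,}\label{e_same}\\
d(x,y)&\geq2c\Lambda^{-k} &&\text{otherwise.}\label{e_different}
\end{align}

For a word $\bw$, let $L(\bw)$ be the set of words $\bu$ of length $M$ such that $\bu\bw$ is a word, and let $R(\bw)$ be the set of words $\bv$ of length $M$ such that $\bw\bv$ is a word. Choose a word $\bw_L$ that minimizes $\card L$ and a word $\bw_R$ that minimizes $\card R$. Extending a word to the right can only shrink $L$, and extending it to the left can only shrink $R$. Therefore
\begin{equation}\label{e_stable}
\begin{aligned}
L(\bw)&=L(\bw_L)&&\text{for every word $\bw$ beginning with $\bw_L$,}\\
R(\bw)&=R(\bw_R)&&\text{for every word $\bw$ ending with $\bw_R$.}
\end{aligned}
\end{equation}

There are arbitrarily long words that begin with $\bw_L$ and end with $\bw_R$. Let $\bw$ be one, of length $\ell\geq M$. Two consecutive occurrences of $\bw$ in an itinerary, which may overlap, span a word $\by$ of some length $n+\ell$ in which $\bw$ occurs at the positions $0$ and $n$ only. Since $\cK$ has no periodic point, $d(x,f^j(x))$ has a positive lower bound for $x\in\cK$ and $1\leq j\leq M$. So by \eqref{e_same}, taking $\ell$ large ensures that $n>M$. Then there are words $\bu$ and $\bv$ of length $M$ such that
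\begin{equation*}
\text{$\by$ begins with $\bw\bv$ and ends with $\bu\bw$.}
\end{equation*}
By \eqref{e_stable}, we have $\bu\in L(\bw)=L(\by)$, so $\bu\by$ is a word. Likewise $\bv\in R(\bw)=R(\bu\by)$, so $\bu\by\bv$ is a word.

Choose $x\in\cK$ whose itinerary begins with $\bu\by\bv$, and put $r\coloneqq c\Lambda^{-\ell}$. The word $\bu\bw\bv$, of length $\ell+2M$, occurs in this itinerary at the positions $0$ and $n$. With \eqref{e_same}, this gives the first inequality in \eqref{e_return}. The word $\bw$ occurs at the position $M$, and at none of the positions $M+j$ with $0<j<n$. With \eqref{e_different}, this gives the second.
\end{proof}

\subsection{Proof of Lemma~\ref{l_closing}}

\begin{proof}
Take $x$, $n$, and $r$ from Lemma~\ref{l_return}. By Lemma~\ref{l_Anosov} and Lemma~\ref{l_metric}~(i), there is a point $z_0=f^n(z_0)$ with
\begin{equation}\label{e_shadow}
d\bigl(f^i(x),f^i(z_0)\bigr)\lesssim\Lambda^{i-n-2M}r\qquad\text{for all }i\in\N_0 .
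\end{equation}
Let $\cO$ be the orbit of $z_0$, and put $p\coloneqq f^M(z_0)$. If $M$ is large, then the distance in \eqref{e_shadow} is at most $r/2$ for all $i\leq n+M$. By \eqref{e_return}, $d(p,f^j(p))\geq r$ for $0<j<n$, which proves~(i).

For~(ii), write $z=f^i(z_0)$ with $0\leq i<n$, and put $k\coloneqq n+M-i>M$. Then $f^k(z)=p$. Since $f^i(x)\in\cK$ and $i-n-2M=-k-M$, the required estimate follows from \eqref{e_shadow}.
\end{proof}

\section{Proofs of the first parts of Theorems~\ref{t_Thurston} and~\ref{t_Lattes}}\label{sct_Lip}

In this section, we show that a small perturbation makes the orbit from Lemma~\ref{l_closing} maximizing. We keep track of the support of the perturbation for the sake of the Latt\`es case.

\begin{prop}\label{p_perturb}
For each $\phi\in\Lip(S^2,d)$, there is a compact set $E\subseteq S^2\setminus\post f$ with the following property. For each $\epsilon\in(0,1)$, there is a function $h$ vanishing outside $E$ such that $\norm{h}_d\leq3\epsilon$ and $\phi+h\in\sP(S^2)$.
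\end{prop}

\begin{proof}
Take $u$ from Lemma~\ref{l_Mane}, and put
\begin{equation*}
\psi\coloneqq\phi-Q(f,\phi)+u-u\circ f\leq0 .
\end{equation*}
This function is Lipschitz, and for every potential $h$ the functions $\phi+h$ and $\psi+h$ have the same maximizing measures. If $\mu\in\Mmax(f,\phi)$, then $\int\!\psi\dd\mu=0$. So $\psi$ vanishes on $\supp\mu$, and hence on a minimal set $\cK\subseteq\supp\mu$. If $\cK$ is a periodic orbit, we take $h=0$. Otherwise $\cK$ is infinite, and we let $E$ be a compact neighborhood of $\cK$ disjoint from $\crit f\cup\post f$.

Fix $\epsilon$, and apply Lemma~\ref{l_closing} with $M$ large. Each requirement on $M$ below depends only on $f$, $d$, $\psi$, $\cK$, $E$, and $\epsilon$. Define
\begin{align*}
g(y)&\coloneqq\max\Bigl\{0,\ \max_{z\in\cO}\bigl(-\psi(z)-\epsilon\,d(y,z)\bigr)\Bigr\},\\
b(y)&\coloneqq\max\bigl\{0,\ \min\{d(y,p),\,r-d(y,p)\}\bigr\},
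\end{align*}
and $h\coloneqq g-\epsilon b$. Then $\abs{h}_d\leq2\epsilon$. We have $r\leq\Lambda^{-M}$, and $-\psi(z)\lesssim d(z,\cK)\lesssim\Lambda^{-M}$ for $z\in\cO$. So $\sup\abs{h}\lesssim\Lambda^{-M}$, and $d(y,\cK)\lesssim\epsilon^{-1}\Lambda^{-M}$ wherever $h(y)\neq0$. For large $M$, it follows that $\norm{h}_d\leq3\epsilon$, that $h$ vanishes outside $E$, and that $\cO\subseteq E$.

\smallskip
\emph{Claim.} For large $M$, the following inequality holds on $S^2$:
\begin{equation}\label{e_pointwise}
\psi+g\leq C\abs{\psi}_d\sum_{k>M}\Lambda^{-k}\,b\circ f^k .
\end{equation}

Where $g=0$, this is clear, because $\psi\leq0\leq b$. Suppose that $g(y)>0$. Choose $z\in\cO$ with $g(y)=-\psi(z)-\epsilon\,d(y,z)$, and let $k>M$ be given by Lemma~\ref{l_closing}~(ii). Then $\epsilon\,d(y,z)\leq-\psi(z)\lesssim\Lambda^{-k-M}r$, so Lemma~\ref{l_metric}~(i) gives
\begin{equation*}
d\bigl(f^j(y),f^j(z)\bigr)\lesssim\epsilon^{-1}\Lambda^{-M}r\qquad\text{for }0\leq j\leq k .
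\end{equation*}
For large $M$, these distances are at most $\min\{\delta_E,\,r/2\}$. Since $f^k(z)=p$, we get $b(f^k(y))=d(f^k(y),p)$. By Lemma~\ref{l_metric}~(iii),
\begin{equation*}
\psi(y)+g(y)\leq\psi(y)-\psi(z)\leq\abs{\psi}_d\,d(y,z)\leq C\abs{\psi}_d\,\Lambda^{-k}\,b\bigl(f^k(y)\bigr).
\end{equation*}
This proves the claim.

\smallskip
Take $M$ so large that also $C\abs{\psi}_d\sum_{k>M}\Lambda^{-k}\leq\epsilon$. Integrating \eqref{e_pointwise} against any $\nu\in\MMM(S^2,f)$ gives $\int(\psi+g)\dd\nu\leq\epsilon\int\! b\dd\nu$, that is,
\begin{equation*}
\int(\psi+h)\dd\nu\leq0 .
\end{equation*}
On $\cO$ we have $g\geq-\psi$ by definition, and $b=0$ by Lemma~\ref{l_closing}~(i). So $\int(\psi+h)\dd\mu_\cO\geq0$. Therefore $\mu_\cO$ is maximizing for $\psi+h$, and hence for $\phi+h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_Thurston}~(i)]
Since $d^\alpha$ is a visual metric, Proposition~\ref{p_perturb} shows that $\sP(S^2)\cap\Lip(S^2,d^\alpha)$ is dense in $\Lip(S^2,d^\alpha)$. This space contains $d(\cdot,\cO)$ for each periodic orbit $\cO$, so Corollary~\ref{c_lock} applies.
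\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_Lattes}~(i)]
Since $\sigma\lesssim\omega$, the space $V\coloneqq\Lip(\hC,\sigma^\alpha)$ is continuously included in $\Lip(\hC,\omega^\alpha)$. Apply Proposition~\ref{p_perturb} to $\phi\in V$ and the visual metric $\omega^\alpha$. The function $h$ vanishes outside $E$, so \eqref{e_Lattes} gives
\begin{equation*}
\norm{h}_{\sigma^\alpha}\leq C_E\norm{h}_{\omega^\alpha}\leq3C_E\,\epsilon .
\end{equation*}
As $E$ does not depend on $\epsilon$, the set $\sP(\hC)\cap V$ is dense in $V$. The functions $\sigma(\cdot,\cO)$ lie in $V$, so Corollary~\ref{c_lock} applies with the visual metric $\omega^\alpha$.
\end{proof}

\section{Proofs for little Lipschitz spaces and ground states}\label{sct_lip}

In this section, we deduce the remaining statements. We use the following observation: if $W\subseteq V$ is a continuous inclusion of normed spaces of potentials with dense image, and $\sP(S^2)\cap W$ is dense in $W$, then $\sP(S^2)\cap V$ is dense in $V$.

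\begin{proof}[Proof of Theorems~\ref{t_Thurston}~(ii) and~\ref{t_Lattes}~(ii)]
Let $\rho$ be $d$ in the first case and $\sigma$ in the second. Put $W\coloneqq\Lip(S^2,\rho)$ and $V\coloneqq\lip(S^2,\rho^\beta)$. By part~(i) with $\alpha=1$ and Proposition~\ref{p_lip}, $\sP(S^2)\cap V$ is dense in $V$. The functions $\rho(\cdot,\cO)$ lie in $V$. So Corollary~\ref{c_lock} applies, with the visual metric $d^\beta$ or $\omega^\beta$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_Rational}]
Take $d$ and $\gamma$ as in \eqref{e_biHolder}. For $\beta\in(0,\gamma)$, we have continuous inclusions
\begin{equation*}
\Lip(\hC,\sigma)\subseteq\Lip(\hC,d)\subseteq\lip(\hC,\sigma^\beta)\subseteq\Lip(\hC,d^\beta).
\end{equation*}
By Proposition~\ref{p_lip}, the first space is dense in $V\coloneqq\lip(\hC,\sigma^\beta)$, and hence so is $W\coloneqq\Lip(\hC,d)$. Theorem~\ref{t_Thurston}~(i) now shows that $\sP(\hC)\cap V$ is dense in $V$. The functions $\sigma(\cdot,\cO)$ lie in $V$, so Corollary~\ref{c_lock} applies with the visual metric $d^\beta$.
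\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_ground}]
In each case $\phi$ is H\"older continuous with respect to a visual metric, so $t\phi$ has a unique equilibrium state $\mu_{t\phi}$ \cite[Theorem~1.1]{Li18}. Every invariant measure has entropy between $0$ and $\log(\deg f)$ \cite[Chapter~17]{BM17}. Comparing $\mu_{t\phi}$ with a maximizing measure, we get for $t>0$ that
\begin{equation*}
\int\!\phi\dd\mu_{t\phi}\geq Q(f,\phi)-t^{-1}\log(\deg f).
\end{equation*}
So every accumulation point of $\mu_{t\phi}$ as $t\to+\infty$ is $\phi$-maximizing. There is only one such measure, and $\MMM(S^2,f)$ is compact, so $\mu_{t\phi}$ converges to it.
\end{proof}

\end{document}
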